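\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xsep}{\mathfrak{X}^{\mathrm{sep}}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Boundedly acyclic groups that are not Ulam stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vanishing of bounded cohomology does not imply Ulam stability, which addresses a question of Monod. We construct a finitely generated group that has almost-representations in $\SO(3)$, of arbitrarily small defect, far from all representations. Its bounded cohomology vanishes in all positive degrees for all finite-dimensional coefficients, and for all the ultraproduct coefficients that arise from its almost-representations. An uncountable variant has vanishing bounded cohomology for all separable coefficients. Both groups also fail to be uniformly stable for the Hamming, Hilbert--Schmidt and rank metrics. The groups act on dense trees carrying a connection of small curvature, and the vanishing comes from commuting conjugates in the stabilizers.
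\end{abstract}

\maketitle

\section{Introduction}

Bounded cohomology measures whether an approximate solution of a linear equation over a group is close to an exact one. Ulam stability asks the same about the non-linear equation that defines a representation.

\begin{defi}[Ulam stability]
Let $K$ be a group with a bi-invariant metric $d$. The \emph{defect} of a map $\rho\colon\Gamma\to K$ is
\[\df(\rho)=\sup_{g,h\in\Gamma}d(\rho(gh),\rho(g)\rho(h)).\]
The group $\Gamma$ is \emph{uniformly stable} for a family of such groups $K$ if for every $\delta>0$ there is $\varepsilon>0$ such that each map of defect at most $\varepsilon$ into a member of the family is uniformly $\delta$-close to a homomorphism. It is \emph{Ulam stable} if this holds for the groups $\Un(n)$, $n\geq1$, with the operator norm.
\end{defi}

The two theories have produced parallel results. Amenable groups are Ulam stable, while closed hyperbolic surface groups and non-abelian free groups are not \cite{Ka,Ro}. Burger, Ozawa and Thom showed that a non-trivial quasimorphism obstructs stability, and that $\SL_n(\Z)$ is stable for $n\geq3$ \cite{BOT}. Monod raised the question of a connection between Ulam stability and the vanishing of second bounded cohomology in his ICM address \cite{Mo06}.

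There is a natural reason to expect an implication. Take maps $\rho_n\colon\Gamma\to\Un(d_n)$ with $\df(\rho_n)\to0$. Along an ultrafilter they define an isometric action, by conjugation, on the Banach ultraproduct of the algebras $M_{d_n}(\mathbb C)$. We call the result an \emph{ultraproduct module}. The rescaled defects form a bounded $2$-cocycle with values in it. Glebsky, Lubotzky, Monod and Rangarajan refined this observation into \emph{asymptotic cohomology}, whose vanishing does imply stability, and applied it to most higher-rank lattices \cite{GLMR}. Fournier-Facio and Rangarajan applied it to lamplighters and Thompson groups \cite{FR}. These proofs redo a vanishing theorem for bounded cohomology in the asymptotic setting. To our knowledge, it was not known whether the vanishing theorem itself suffices. We show that it does not.

\begin{thm}[Main Theorem]\label{thm:main}
There is a finitely generated group $\Gamma$ with the following properties.
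\begin{enumerate}
\item For every $\varepsilon>0$ there is a map $\rho\colon\Gamma\to\SO(3)$ of defect at most $\varepsilon$ such that $\sup_g\|\rho(g)-\pi(g)\|\geq\sqrt3$ for every homomorphism $\pi\colon\Gamma\to\Un(3)$.
\item We have $H^n_b(\Gamma;E)=0$ for all $n\geq1$ whenever the Banach $\Gamma$-module $E$ is
\begin{enumerate}
\item finite-dimensional;
\item any Banach space with the trivial action;
\item an ultraproduct module; or
\item separable and dual, with finite stabilizers of non-zero vectors, for instance $\ell^2(\Gamma)$.
\end{enumerate}
\end{enumerate}
\end{thm}

Following Campagnolo, Fournier-Facio, Lodha and Moraschini \cite{CFLM}, a group is \emph{$\Xsep$-boundedly acyclic} if its bounded cohomology vanishes in positive degrees for all separable dual coefficients. This is the vanishing property that Monod proved for lamplighters and Thompson's group $F$ \cite{Mo22}. It does not suffice either.

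\begin{thm}[Separable coefficients]\label{thm:sep}
There is a simple group $G$ that satisfies Theorem \ref{thm:main}(1) and has $H^n_b(G;E)=0$ for all $n\geq1$ and all separable Banach $G$-modules $E$. In particular, $G$ is $\Xsep$-boundedly acyclic and not Ulam stable.
\end{thm}

This group is uncountable, and it acts trivially on every separable Banach space. We do not know a countable $\Xsep$-boundedly acyclic example; see Section \ref{sec:questions}.

\subsection{Other metrics}
Uniform stability has also been studied for permutations \cite{BC}, for the Hilbert--Schmidt norm \cite{DOT} and for the rank metric \cite{KZ}. The same two groups serve in these settings.

\begin{cor}[Other metrics]\label{cor:metrics}
The groups of Theorems \ref{thm:main} and \ref{thm:sep} are not uniformly stable for any of the following families:
\begin{enumerate}
\item the symmetric groups with the normalized Hamming metric;
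\item the unitary groups with the normalized Hilbert--Schmidt metric;
\item the general linear groups over a given field with the normalized rank metric.
\end{enumerate}
\end{cor}

\subsection{Methods}
We label the turns of a tree by involutions in a group $\Lambda$ and multiply the labels along paths. This gives a connection whose curvature is concentrated at branch points, and hence a map of small defect. Products of this kind go back to Rolli \cite{Ro}. On a simplicial tree, counting turns would also produce quasimorphisms. We therefore make the branch points dense and the tree homogeneous, as in the dendrite groups of Duchesne, Monod and Wesolek \cite{DM,DMW}.

The vanishing rests on the idea of \cite{CFLM}: commuting conjugates force vanishing, with constants independent of the group. We use both aspects. The condition is inherited by the stabilizers in every dense subgroup, which gives finite generation. The uniformity lets us treat infinitely many stabilizers at once, as in the method of Monod and Nariman \cite{MN}. The aligned chains of Bucher and Monod \cite{BM} then reduce the computation to $\Lambda$. The one remaining class, a signed count of turns, is zero because every turn can be reversed. Finally, $\Lambda$ must be boundedly acyclic and map densely to $\SO(3)$. We obtain it from a quaternion algebra.

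\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects the tools. We construct the groups in Section \ref{sec:trees} and compute their bounded cohomology in Section \ref{sec:vanishing}. Section \ref{sec:arith} provides $\Lambda$. We prove the results above in Section \ref{sec:appl} and end with two questions.

\section{Preliminaries}\label{sec:prelim}

Groups are discrete when we take their cohomology, and they act on Banach modules by linear isometries. A group is \emph{boundedly acyclic} if $H^n_b(-;\R)=0$ for all $n\geq1$.

\subsection{Commuting conjugates and the vanishing modulus}
The \emph{$n$-th vanishing modulus} of $(\Gamma,E)$ is the infimum of the constants $C$ such that every bounded $n$-cocycle $f$ has a primitive of norm at most $C\|f\|_\infty$. A group has \emph{commuting $\Z$-conjugates} if for each finitely generated subgroup $H$ it contains an element $t$ with $[H,t^pHt^{-p}]=1$ for all $p\geq1$.

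\begin{thm}[{Uniform vanishing \cite[Corollary 4.10 and Proposition 2.24]{CFLM}}]\label{thm:ccc}
Let $n\geq1$.
\begin{enumerate}
\item There is $C_n<\infty$ with the following property. If $\Gamma$ has a normal subgroup with commuting $\Z$-conjugates and amenable quotient, then its $n$-th vanishing modulus is at most $C_n$ for all separable dual coefficients.
\item The $n$-th vanishing modulus of a directed union, with dual coefficients, is at most the supremum of the moduli of its terms.
\end{enumerate}
\end{thm}

\begin{lemma}[Trivial coefficients]\label{lem:trivial}
If $\Gamma$ is boundedly acyclic, then $H^n_b(\Gamma;V)=0$ for all $n\geq1$ and every Banach space $V$ with the trivial action.
\end{lemma}

\begin{proof}
The augmented $\ell^1$-chain complex of $\Gamma$ is exact \cite{MM}, and its terms are projective Banach spaces. By induction on the degree, each space of cycles is complemented, hence projective, so the next boundary map splits. Thus the complex has a bounded contraction. Apply $\mathrm{Hom}(-,V)$.
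\end{proof}

\subsection{Aligned sets}
A finite set of vertices of a tree is \emph{aligned} if it lies on an arc.

\begin{lemma}[Aligned complexes]\label{lem:aligned}
Let $V_1,\dots,V_r$ be the vertex sets of finite trees. The simplicial complex of subsets of $V_1\times\dots\times V_r$ with aligned projections is contractible.
\end{lemma}

\begin{proof}
An aligned set containing a leaf remains aligned when the neighbour of that leaf is added. So pushing a leaf of one factor to its neighbour is a retraction contiguous to the identity. Repeat until one point is left.
\end{proof}

We also use Monod's \emph{support control} \cite[Theorem 2.1]{Mo24}. It says that if every set of $n$ vertices of a simplicial complex lies in an acyclic subcomplex whose number of vertices is bounded in terms of $n$, then the augmented chain complex has a contraction that is $\ell^1$-bounded in each degree.

\section{Decorated trees}\label{sec:trees}

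\begin{setup}[Vertex types]\label{setup}
Let $\Lambda$ be a non-trivial countable perfect group. A \emph{vertex type} $k$ consists of:
\begin{itemize}
\item a set $I_k$ of at least two \emph{directions};
\item an amenable group $F_k$ of permutations of $I_k$, in which any two directions are interchanged by some element;
\item an $F_k$-invariant function $\tau_k$ from ordered pairs of distinct directions to $\Lambda$, with $\tau_k(i,j)^2=1$.
\end{itemize}
A \emph{turn} is an $F_k$-orbit of such pairs. The elements $\tau_k(i,j)\tau_k(j,l)\tau_k(l,i)$, for distinct $i,j,l$, are the \emph{curvatures}. We fix a family of types with countably many turns in total, whose curvatures normally generate $\Lambda$. We require it to include two types with $\tau=1$: the type $0$ with two directions, whose vertices are called \emph{markers}, and a type with five directions and group $\Alt(5)$.
\end{setup}

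\subsection{The construction}
A \emph{finite decorated tree} is a finite tree with the following data. Each vertex has a type. The edges at a vertex occupy distinct directions, and the other directions are \emph{free}. Each oriented edge has a label in $\Lambda$, which is inverted with the orientation. The \emph{transport} $u(x,y)$ is the ordered product of the edge labels, and of the values of $\tau$ at the interior vertices, along the path from $x$ to $y$. We put $u(x,x)=1$. Then $u(y,x)=u(x,y)^{-1}$. If the path from $x$ to $z$ passes through a vertex $y$ of type $k$ using the directions $i,j$, then
\begin{equation}\label{eq:transport}
u(x,z)=u(x,y)\,\tau_k(i,j)\,u(y,z).
\end{equation}

A \emph{slot} is an edge or a free direction. We may insert a new vertex into a slot, prescribing its type, its directions along the slot, and its transport from one end of the slot. If the slot is an edge, we choose the remaining label so that the old transports do not change.

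Fix a sequence $(k_n,i_n,j_n,\mu_n)_{n\geq1}$, where $i_n\neq j_n$ lie in $I_{k_n}$ and $\mu_n\in\Lambda$, in which every combination of a turn and an element of $\Lambda$ occurs infinitely often. To \emph{fill} a slot, do the following at each of its one or two ends, say the direction $\xi$ at the vertex $x$. Insert vertices $v_1(\xi),v_2(\xi),\dots$ into the slot, each between $x$ and the previous one. The vertex $v_n(\xi)$ has type $k_n$, its direction $i_n$ points to $x$, its direction $j_n$ continues along the slot, and $u(x,v_n(\xi))=\mu_n$. This creates new slots, and every direction at a new vertex is an end of exactly one of them.

Start with one marker $m$. Fill its two slots, then all the new slots, and so on. Let $D$ be the resulting vertex set. It is a direct limit of finite decorated trees. So any two vertices span a countable linearly ordered \emph{arc}, any three have a median, and \eqref{eq:transport} holds. If all the $I_k$ are finite, then $D$ is countable.

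The \emph{branch} $B(\xi)$ is the set of vertices reached from $x$ through $\xi$. For $x\neq y$, the \emph{region} $D(x,y)$ is the intersection of the branch at $x$ containing $y$ with the branch at $y$ containing $x$. An arc leaving $x$ through $\xi$ contains $v_n(\xi)$ for all large $n$. This gives the following property.

\smallskip
\noindent$(\ast)$ \emph{Given an arc starting at $x$, a turn and $\mu\in\Lambda$, the arc makes that turn at some interior vertex $y$ with $u(x,y)=\mu$.}
\smallskip

The regions $C_n(\xi)=D(x,v_n(\xi))$ are the \emph{collars} of $\xi$. They are built in the same way for all directions, so there are \emph{canonical} isomorphisms $C_n(\xi)\to C_n(\eta)$. These are closed under composition. They restrict to canonical isomorphisms on small collars of the directions inside $C_n(\xi)$, and of its two boundary directions.

\begin{defi}[Rigid maps]
A bijection of $D$ is \emph{rigid} if it preserves arcs, types and transports, acts on the directions at each vertex of type $k$ by an element of $F_k$, and is canonical on some collar of every direction. Rigid isomorphisms between branches, or between regions, are defined in the same way. They must also preserve transports from the boundary vertices and be canonical on collars of the boundary directions.
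\end{defi}

Let $G$ be the group of rigid bijections of $D$, with the topology of pointwise convergence. By \eqref{eq:transport}, rigid isomorphisms of the pieces obtained by cutting at finitely many vertices can be glued to an element of $G$, provided they match the directions at each cut vertex by an element of $F_k$.

\subsection{Homogeneity}

\begin{prop}[Homogeneity]\label{prop:homog}
Any two branches are rigidly isomorphic. If $u(x,y)=u(x',y')$, with $x\neq y$ and $x'\neq y'$, then there is a rigid isomorphism $D(x,y)\to D(x',y')$ taking the end $x$ to the end $x'$.
\end{prop}

\begin{proof}
Let $J,J'$ be two open arcs with the same transport between their endpoints, or two countable rays without last vertex. We first build an order isomorphism $J\to J'$ by back and forth. At each stage, finitely many vertices are matched, with equal turns and equal transports from the initial point. They cut $J$ and $J'$ into corresponding intervals, some of which have already been matched canonically. There are two kinds of task.

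The first is to match a given vertex in an unmatched interval. This is possible by $(\ast)$. The second concerns a direction $\xi$ pointing into an unmatched interval from one of its endpoints, and the corresponding direction $\xi'$. For large $n$, the vertices $v_{n-1}(\xi)$ and $v_{n-1}(\xi')$ lie inside the two intervals. We match $v_n(\xi)$ with $v_n(\xi')$, and the arcs leading to them canonically. By \eqref{eq:transport}, this is consistent with the transports at either endpoint. Carrying out the countably many tasks gives an isomorphism that is canonical near every direction along $J$.

Side branches attached inside a canonically matched arc are matched canonically. At each other vertex of $J$, choose an element of $F_k$ that matches the two directions along $J$ with those along $J'$. It pairs the side branches, and it remains to match these pairs.

Filling a free direction $\xi$ leaves the free direction $j_1$ at $v_1(\xi)$, which is filled next, and so on. The vertices eventually inserted along this sequence of slots form a ray without last vertex. The maximal such rays partition $D\setminus\{m\}$; call them \emph{principal}. An arc starting at $m$ runs along finitely many of them. Every direction pointing away from $m$ runs along a principal ray. Given two such directions, match their principal rays as above, and repeat for all remaining pairs of side branches, which again point away from $m$. Every vertex on either side is matched after finitely many rounds, so we obtain a rigid isomorphism.

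For a direction pointing towards $m$, use the ray that goes to $m$ and then follows the principal ray on the other side. All its side branches point away from $m$, so the previous case applies to them. This proves the first claim. The second follows by taking $J,J'$ to be the arcs between the given vertices.
\end{proof}

Let $\mathcal A_p$ be the set of tuples $(x_0,\dots,x_p)$ of distinct vertices lying in this order on an arc. The \emph{type} of such a tuple records the vertex types, the turns at $x_1,\dots,x_{p-1}$, and the transports $u(x_{i-1},x_i)$. All possible types occur by $(\ast)$. By Proposition \ref{prop:homog},
\begin{equation}\label{eq:orbits}
\text{two tuples lie in the same $G$-orbit if and only if they have the same type.}
\end{equation}
Similarly, $G$ is transitive on the directions at markers. We call their branches \emph{marker branches}.

\subsection{Simplicity and dense subgroups}
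For a marker branch $B$, let $R(B)\leq G$ be the subgroup supported in $B$. If $B_\pm$ are the two branches at $m$, then $R(B_+)\times R(B_-)$ has index two in the stabilizer $G_m$.

Choose markers $m_0=m,m_1,m_2,\dots$ in increasing order, cofinal on the principal ray of $B_+$, with $u(m,m_i)=1$. Proposition \ref{prop:homog} gives $t\in R(B_+)$ with $tm_i=m_{i+1}$ for all $i\geq1$. Fix a marker branch $B_0\subset D(m_1,m_2)$. The branches $t^jB_0$, $j\in\Z$, are pairwise disjoint. For any $g_j\in R(B_0)$, the product
\begin{equation}\label{eq:product}
\prod_{j\geq0}t^jg_jt^{-j}
\end{equation}
belongs to $R(B_+)$, since it agrees with one of its factors on a small collar of any given direction. If all the $g_j$ equal $g$, then the commutator of this product with $t$ is $g$. Hence $R(B_0)\leq[R(B_+),R(B_+)]$. In particular, the groups $R(B)$ are non-abelian.

\begin{prop}[Simplicity]\label{prop:simple}
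The subgroup $G_m$ is maximal in $G$, and $G$ is simple.
\end{prop}

\begin{proof}
Consider an invariant equivalence relation on markers, other than equality. By \eqref{eq:orbits}, there is a non-empty set $P\subset\Lambda$ such that distinct markers $x,y$ are equivalent exactly when $u(x,y)\in P$. Aligned triples show that $P$ is a subgroup.

Let $y$ be a vertex with distinct directions $i,j,l$. Choose markers $x_0,x_1,x_2$ in these directions, with $u(y,x_1)=\mu$ arbitrary and $u(x_0,x_1)=u(x_0,x_2)=1$. This is possible by $(\ast)$. Then $x_1$ and $x_2$ are equivalent, and
\[u(x_1,x_2)=\mu^{-1}\tau(j,l)\tau(l,i)\tau(i,j)\mu.\]
So $P$ contains all conjugates of curvatures, and $P=\Lambda$. Thus $G$ is primitive on markers, and $G_m$ is maximal.

Let $N\neq1$ be a normal subgroup. A non-trivial $g\in N$ moves some vertex, and hence moves small collars at this vertex off themselves. So $gB\cap B=\varnothing$ for some marker branch $B$. For $a,b\in R(B)$ we then have $[a,b]=[[a,g],b]\in N$. All marker branches are conjugate, so $N$ contains $R(B_0)$, and therefore every $R(B)$. By primitivity, $N$ is transitive on markers, so it has index at most two.

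Suppose the index is two. The two $N$-orbits then colour the directions at markers by $\pm1$, with opposite colours at each marker. For distinct markers $x,y$, let $\chi$ be minus the product of the colours of the two directions facing each other. This number is $G$-invariant, so it depends only on $u(x,y)$. It is multiplicative along aligned triples, and so defines a homomorphism $\Lambda\to\{\pm1\}$. As $\Lambda$ is perfect, facing directions always have opposite colours. This is impossible for three markers that are not aligned.
\end{proof}

\begin{prop}[Finite generation]\label{prop:fg}
If all the $I_k$ are finite, then $G$ has a dense, finitely generated, perfect subgroup.
\end{prop}

\begin{proof}
We adapt an embedding trick of B.~H. and H.~Neumann \cite{NN}. Since $D$ is countable, $R(B_0)$ has a countable dense subset. Let $(g_n)$ list each of its elements infinitely often, and put $f=\prod_{n\geq1}t^{2^n}g_nt^{-2^n}$, as in \eqref{eq:product}. The element $t^{-2^n}ft^{2^n}$ agrees with $g_n$ on $B_0$. The rest of its support lies in the branches $t^jB_0$ with $|j|\geq2^{n-1}$. Hence the closure of $\langle t,f\rangle$ contains $R(B_0)$.

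Let $s\in G$ interchange the two directions at the marker $m'$ where $B_0$ starts. The closure of $\langle t,f,s\rangle$ contains $G_{m'}$, and $t$ moves $m'$. So this closure is $G$, by Proposition \ref{prop:simple}.

Identifying the five branches at a vertex with group $\Alt(5)$ gives a copy of $\Alt(5)$ in $G$. By simplicity, finitely many conjugates of this copy generate a subgroup containing $t,f,s$. That subgroup is as required.
\end{proof}

Call $\Gamma\leq G$ \emph{admissible} if $\Gamma=G$, or if all the $I_k$ are finite and $\Gamma$ is dense. An admissible group satisfies \eqref{eq:orbits}. We write $\Gamma_\sigma$ for the pointwise stabilizer of a finite set $\sigma\subset D$. It is infinite, because $G_\sigma$ contains some $R(B)$.

\begin{lemma}[Stabilizers are large]\label{lem:large}
Let $\Gamma$ be admissible and let $\sigma\subset D$ be finite.
\begin{enumerate}
\item If $N\neq1$ is normal in $\Gamma$, then $\Gamma=N\Gamma_\sigma$.
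\item For a homomorphism $\pi$ from $\Gamma$ to a compact Lie group, $\pi(\Gamma_\sigma)$ and $\pi(\Gamma)$ have the same closure. The same holds for Zariski closures in a general linear group.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad (1).} The closure of $N$ is normal in $G$, so $N$ is dense. The subgroup $\Gamma_\sigma$ is open in $\Gamma$.

\emph{Ad (2).} The closures of the groups $\pi(\Gamma_\sigma)$ decrease as $\sigma$ grows. By the descending chain condition there is a smallest one, say $Z$, attained at $\sigma_0$. It is normalized by $\pi(\Gamma)$. So $\pi^{-1}(Z)$ is a normal subgroup containing $\Gamma_{\sigma_0}$, and it equals $\Gamma$ by (1).
\end{proof}

\section{Commuting conjugates and bounded acyclicity}\label{sec:vanishing}

\subsection{Stabilizers}
For $\sigma\in\mathcal A_p$, let $\Gamma^0_\sigma\leq\Gamma_\sigma$ be the subgroup fixing all directions at the vertices of $\sigma$. It is normal, and the quotient embeds in a finite product of groups $F_k$, so it is amenable.

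\begin{lemma}[Displacement]\label{lem:displace}
If $\Gamma$ is admissible, then $\Gamma_\sigma^0$ has commuting $\Z$-conjugates.
\end{lemma}

\begin{proof}
Let $H\leq\Gamma^0_\sigma$ be finitely generated. By rigidity, $H$ is the identity on a collar of each direction at $\sigma$. The complement of $\sigma$ is a disjoint union of $H$-invariant regions and branches. Let $W$ be one of them, with a boundary vertex $x$.

If $W$ is a region, let $z$ be its other boundary vertex. If $W=B(\xi)$ is a branch, choose $n$ so that $v_n(\xi)$ has at least three directions and lies in a collar fixed by $H$. Let $z$ be a vertex in a branch at $v_n(\xi)$ other than those of $i_n$ and $j_n$.

In both cases there are markers $a,b$, with $x,a,b,z$ in this order on an arc, such that the support of $H$ in $W$ lies in $D(a,b)$. By $(\ast)$, there is a marker $a'$ between $b$ and $z$ with $u(x,a')=u(x,a)$. Proposition \ref{prop:homog} gives a rigid automorphism of $D(x,z)$ taking $a$ to $a'$. Doing this in every $W$, and extending by the identity, gives $g\in G_\sigma^0$.

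If $\Gamma\neq G$, there are finitely many pieces $W$. We then replace $g$ by an element of $\Gamma$ that agrees with it on $\sigma$ and on all the vertices $a,z$. This element lies in $\Gamma_\sigma^0$.

For $p\geq1$, the vertex $g^pa$ lies beyond $b$ on the arc from $x$ to $z$. So $g^pD(a,b)$ is disjoint from $D(a,b)$. Therefore $H$ and $g^pHg^{-p}$ have disjoint supports.
\end{proof}

\subsection{The complex of types}
Let $X_p$ be the set of types of tuples in $\mathcal A_p$. Deleting entries makes $X$ a semi-simplicial set, and reversing tuples gives an involution $\sigma\mapsto\bar\sigma$. A $p$-cochain is \emph{alternating} if $f(\bar\sigma)=(-1)^{p(p+1)/2}f(\sigma)$. Alternating cochains form a subcomplex, which is a direct summand.

\begin{lemma}[Types]\label{lem:types}
Let $\Lambda$ be boundedly acyclic and let $V$ be a Banach space. The complex of bounded alternating $V$-valued cochains on $X$ is exact in positive degrees.
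\end{lemma}

\begin{proof}
The types of tuples of markers form a copy $N$ of the nerve of $\Lambda$. Let $Y\subset X$ be obtained from $N$ by adding, with their faces, the types of the triples $(x^-,x,x^+)$ in which $x^\pm$ are markers and $u(x^-,x)=u(x,x^+)=1$.

Given a tuple $\sigma=(x_0,\dots,x_p)$, insert a marker $x_i^+$ just after $x_i$ for $i<p$, and a marker $x_i^-$ just before $x_i$ for $i>0$, each with trivial transport to $x_i$. The type of the resulting tuple $\hat\sigma$ depends only on that of $\sigma$, compatibly with faces. In the simplex $\hat\sigma$, let $Y_\sigma$ be the union of the face spanned by the inserted markers and the faces spanned by each $x_i$ and its one or two companions. For $p=0$ it is the vertex $x_0$.

The complexes $Y_\sigma$ are contractible, increase with $\sigma$, and have all their types in $Y$. Acyclic models now give a chain map $C_*(X)\to C_*(Y)$ carried by $Y_\sigma$, and a homotopy carried by $\hat\sigma$ from this map to the identity of $C_*(X)$. Both are given by formulas depending only on $p$, so they are bounded. After averaging, they commute with signed reversal. It therefore suffices to prove the lemma for $Y$.

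The alternating cochains on $N$ are a summand of the bounded cochain complex of $\Lambda$. They are exact in positive degrees by Lemma \ref{lem:trivial}. For each type $k\neq0$, the complement of $N$ in $Y$ contains one vertex, two edges, and one triangle for each turn of type $k$. Reversal interchanges the two edges. It fixes each triangle, because $F_k$ can interchange any two directions. Since the sign in degree two is $-1$, alternating cochains vanish on these triangles. The relative complex of $(Y,N)$ is thus concentrated in degrees $0$ and $1$, where the differential is an isomorphism.
\end{proof}

\begin{thm}[Vanishing]\label{thm:vanishing}
Let $\Lambda$ be boundedly acyclic and let $\Gamma$ be admissible. Let $E$ be a separable dual Banach $\Gamma$-module with $E^{\Gamma_\sigma}=E^\Gamma$ for all finite $\sigma\subset D$. Then $H^n_b(\Gamma;E)=0$ for all $n\geq1$.
\end{thm}

\begin{proof}
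The alternating elements $M^p\subset\ell^\infty(\mathcal A_p;E)$ are the bounded oriented cochains of the simplicial complex of aligned subsets of $D$. Any $n$ vertices, together with their medians, form the vertex set of a finite tree with at most $2n$ vertices. By Lemma \ref{lem:aligned} and support control, the complex
\[0\to E\to M^0\to M^1\to\cdots\]
has a bounded contraction.

The module $\ell^\infty(\mathcal A_p;E)$ is an $\ell^\infty$-product of modules coinduced from stabilizers $\Gamma_\sigma$. By Lemma \ref{lem:displace} and Theorem \ref{thm:ccc}(1), their vanishing moduli are bounded independently of $\sigma$. The Eckmann--Shapiro isomorphism is given by cochain maps and homotopies whose norms depend only on the degree. So primitives can be chosen on all orbits with a common bound, as in \cite[Section 3]{MN}. Hence $H^q_b(\Gamma;\ell^\infty(\mathcal A_p;E))=0$ for $q\geq1$, and the same holds for the summand $M^p$.

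The double complex $C^q_b(\Gamma;M^p)^\Gamma$ now identifies $H_b^*(\Gamma;E)$ with the cohomology of $(M^*)^\Gamma$. An invariant cochain takes its value at $\sigma$ in $E^{\Gamma_\sigma}=E^\Gamma$. By \eqref{eq:orbits}, it is therefore a function of the type of $\sigma$. We conclude by Lemma \ref{lem:types} with $V=E^\Gamma$.
\end{proof}

\section{A boundedly acyclic group of rotations}\label{sec:arith}

Let $K=\Q(\sqrt5)$, and let $\mathbf H$ be the algebraic group of Hamilton quaternions of norm one over $K$. The quaternion algebra ramifies at the two real places and at no finite place. Put $\Lambda_0=\mathbf H(K)/\{\pm1\}$. A real place embeds $\Lambda_0$ as a dense subgroup of $\SO(3)$.

We use three classical facts; see \cite[Chapters 5, 7 and 9]{PR}. Write $\mathbb A_f$ for the finite adeles of $K$.
\begin{itemize}
\item $\mathbf H(K)$ is discrete and cocompact in $\mathbf H(\mathbb A_f)\cong\SL_2(\mathbb A_f)$.
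\item For every finite place $w$, the set $\mathbf H(K)\SL_2(K_w)$ is dense in $\SL_2(\mathbb A_f)$. This is strong approximation.
\item $\Lambda_0$ is simple, since no finite place ramifies \cite{Ma}.
\end{itemize}

The next result is a uniform version of vanishing theorems of Bucher and Monod for $S$-arithmetic groups \cite{BM,Mo24}; see also \cite{Mo10} for groups over global fields. The second step of the proof is their argument, applied to infinitely many trees at once.

\begin{prop}[Rotations]\label{prop:arith}
The direct sum of countably many copies of $\Lambda_0$ is boundedly acyclic.
\end{prop}

\begin{proof}
By Theorem \ref{thm:ccc}(2), it suffices to bound the $p$-th vanishing modulus of $\Delta=\Lambda_0^r$ independently of $r$. Let $\mathbf G=\SL_2(\mathbb A_f)^r$. For each finite place $w$, take $r$ copies of the Bruhat--Tits tree of $\SL_2(K_w)$. Let $Z$ be the set of choices of one vertex in each of these trees, almost all equal to the standard vertex. The group $\mathbf G$ acts on $Z$ with compact open stabilizers, and $\Delta$ acts with finite stabilizers.

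Averaging over these finite stabilizers compares the standard complex of $\Delta$ with $\ell^\infty(Z^{*+1})^\Delta$, with constants depending only on the degree. So let $f$ be a $\Delta$-invariant bounded $p$-cocycle on $Z^{p+1}$, where $p\geq1$.

\smallskip
\emph{Step 1: We make $f$ invariant under $\mathbf G$.} Fix $w$, and consider the subcomplex of tuples whose entries all agree at $w$. Run a random walk on such tuples: in each of the $r$ trees at $w$, move the common coordinate to a uniformly random vertex at distance $0$ or $2$. Let $P$ be the associated averaging operator. Evaluate $f$ on the prism between a tuple and its position at time $n$, and take the expectation. This gives, on the subcomplex,
\[P^nf-f=\delta h_n,\qquad\|h_n\|_\infty\leq p\|f\|_\infty,\]
with $h_n$ invariant under $\Delta$.

The $\mathbf G$-orbit of a tuple is finite modulo $\Delta$, by cocompactness. The induced walk on this finite set is irreducible, by strong approximation. So the Ces\`aro means of $P^nf$ converge to a function that is constant on each $\mathbf G$-orbit. Every tuple lies in the subcomplex for almost all $w$. Taking ultralimits, first of the Ces\`aro means and then over $w$, we obtain a $\mathbf G$-invariant cocycle $f'=f+\delta h$. Here $h$ is $\Delta$-invariant, $\|h\|_\infty\leq p\|f\|_\infty$ and $\|f'\|_\infty\leq\|f\|_\infty$.

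\smallskip
\emph{Step 2: We find a primitive of $f'$.} Call a tuple \emph{flat} if it is aligned in every tree. Given a finite set $S\subset Z$, call two trees equivalent if the medians of triples from $S$ satisfy the same betweenness relations in both. Let $\hat S$ consist of the points that agree, on each equivalence class of trees, with the median of some triple from $S$.

The set $\hat S$ contains $S$, increases with $S$, and depends equivariantly on $S$. Its size is bounded in terms of $|S|$ alone. It is a product of vertex sets of finite trees, one for each class. By Lemma \ref{lem:aligned}, its flat tuples form an acyclic complex. Induction on the degree, over representatives of the orbits of tuples, gives an equivariant chain map from all tuples to flat tuples, carried by $\hat S$ and equivariantly homotopic to the identity. Only finitely many isomorphism types of carrier occur in each degree. So the map and the homotopy can be chosen with bounds depending only on the degree.

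It remains to find a primitive on flat tuples. Let $A\subset Z$ be the restricted product of the standard lines. By strong transitivity on each tree, every flat tuple can be moved into $A$. Moreover, two tuples in $A$ are $\mathbf G$-equivalent exactly when they are equivalent under the direct sum $W$ of the infinite dihedral Weyl groups. So invariant cochains on flat tuples are the $W$-invariant cochains on $A^{*+1}$. Since $W$ is amenable, coning off and averaging gives a primitive of norm at most $\|f'\|_\infty$. None of the constants depends on $r$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Almost-homomorphisms}
In Setup \ref{setup}, let $\Gamma$ be admissible and define
\[q\colon\Gamma\to\Lambda,\qquad q(g)=u(m,gm).\]

\begin{lemma}[Defect and curvature]\label{lem:defect}
The map $q$ is surjective and trivial on $\Gamma_m$. Each element $q(g)q(h)q(gh)^{-1}$ is trivial or conjugate to a curvature.
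\end{lemma}

\begin{proof}
Surjectivity follows from $(\ast)$ and transitivity on markers. Since transports are invariant,
\[q(g)q(h)q(gh)^{-1}=u(m,gm)\,u(gm,ghm)\,u(ghm,m).\]
If the three markers are aligned or not distinct, this is trivial, because $\tau=1$ at markers. Otherwise, let $y$ be their median, and let $i,j,l$ be the directions at $y$ containing them. By \eqref{eq:transport}, the product is $u(m,y)\,\tau(i,j)\tau(j,l)\tau(l,i)\,u(y,m)$.
\end{proof}

We now choose the data. Let $\Lambda=\bigoplus_{k\geq1}\Lambda_k$, where $\Lambda_k=\Lambda_0$ for odd $k$ and $\Lambda_k=\Alt(4k)$ for even $k$. This group is countable and perfect. It is boundedly acyclic by Proposition \ref{prop:arith}, since dividing by an amenable normal subgroup does not change real bounded cohomology.

Each $\Lambda_k$ contains a Klein four-group $\{1,a_k,b_k,c_k'\}$. For odd $k$ we take the image of the quaternion group, and for even $k$ we take one acting freely. Choose a conjugate $c_k\neq c'_k$ of $c'_k$ in $\Lambda_k$ as follows. For odd $k$, density allows us to require $\|a_kb_kc_k-1\|\leq1/k$. For even $k$, conjugate by a $3$-cycle, so that $a_kb_kc_k$ moves at most six points. In both cases $a_kb_kc_k\neq1$.

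For each $k\geq1$, introduce a vertex type with $I_k=F_k=(\Z/2)^2$, acting by translations. Let $\tau_k(i,j)$ be $a_k$, $b_k$ or $c_k$, according to the non-zero element $i-j$. The curvatures of this type are conjugate to $(a_kb_kc_k)^{\pm1}$, and they normally generate the simple group $\Lambda_k$. Together with the two required types, these data satisfy Setup \ref{setup}.

Let $\rho_k\colon\Gamma\to\Lambda_k$ be the $k$-th coordinate of $q$. By Lemma \ref{lem:defect}, for any bi-invariant metric on $\Lambda_k$,
\begin{equation}\label{eq:defect}
\df(\rho_k)\leq d(a_kb_kc_k,1).
\end{equation}
This remains true if we add further types with $\tau=1$.

\subsection{Ulam stability}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be the group of Proposition \ref{prop:fg} for the data above.

\emph{Ad (1).} For odd $k$, the map $\rho_k\colon\Gamma\to\SO(3)$ has defect at most $1/k$. Suppose that a representation $\pi$ is at distance less than $\sqrt3$ from $\rho_k$. Then $\|\pi(g)-1\|<\sqrt3$ on $\Gamma_m$. Every non-trivial subgroup of the circle has an element at distance at least $\sqrt3$ from $1$. Looking at eigenvalues, we see that $\pi$ is trivial on $\Gamma_m$, and hence on $\Gamma$ by Lemma \ref{lem:large}. But $\rho_k$ takes the value $a_k$, and $\|a_k-1\|=2$. This is a contradiction.

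\emph{Ad (2).} Theorem \ref{thm:vanishing} applies in case (a) by Lemma \ref{lem:large}(2). It applies in case (d) because the groups $\Gamma_\sigma$ are infinite. Case (b) follows from (a) and Lemma \ref{lem:trivial}.

For (c), it suffices to show that $\Gamma$ acts trivially on the ultraproduct module of any sequence $\varphi_n\colon\Gamma\to\Un(d_n)$ with $\df(\varphi_n)\to0$. Let $N$ be the kernel of this action, and let $H\leq\Gamma^0_m$ be finitely generated. Lemma \ref{lem:displace} extends the inclusion of $H$ to a homomorphism $H\wr\Z\to\Gamma$. Fournier-Facio and Rangarajan proved that $H\wr\Z$ is Ulam stable for every countable group $H$ \cite{FR}. So the pullbacks of the $\varphi_n$ are at distance tending to zero from representations $\pi_n$ of $H\wr\Z$.

Let $z$ generate $\Z$. By compactness, positive powers of $\pi_n(z)$ come arbitrarily close to the identity. Since $H$ commutes with $z^pHz^{-p}$ for $p\geq1$, the group $\pi_n(H)$ is abelian. Hence $[H,H]\leq N$, and so $\Gamma_m^0$ has abelian image in $\Gamma/N$.

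The group $\Gamma_m^0$ is non-abelian, because its closure contains $R(B_+)$. So $N\neq1$. As $\Gamma_m^0$ contains the stabilizer of a finite set, Lemma \ref{lem:large}(1) gives $\Gamma=N\Gamma_m^0$. Therefore $\Gamma/N$ is abelian, and it is trivial because $\Gamma$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Add one more type, with $I=\R$, with the affine group of $\R$ as $F$, and with $\tau=1$. It has a single turn and $F$ is solvable, so Setup \ref{setup} still holds. Let $G$ be the whole group of rigid bijections. It is simple by Proposition \ref{prop:simple} and boundedly acyclic by Theorem \ref{thm:vanishing}. The proof of Theorem \ref{thm:main}(1) applies to it unchanged.

By Lemma \ref{lem:trivial}, it remains to show that every isometric action $\pi$ of $G$ on a separable Banach space $E$ is trivial. Take non-commuting $g,h\in R(B_+)$. There are now uncountably many pairwise disjoint marker branches. Conjugating the pair $(g,h)$ into them gives pairs $(g_\alpha,h_\alpha)$ with $[g_\alpha,h_\beta]=1$ for $\alpha\neq\beta$. The isometry group of $E$ is separable and metrizable in the strong operator topology. So some $\pi(h_\alpha)$ is a limit of operators $\pi(h_\beta)$ with $\beta\neq\alpha$. Then $\pi([g_\alpha,h_\alpha])=1$, and $\pi$ is trivial by simplicity.
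\end{proof}

\subsection{Other metrics}

\begin{proof}[Proof of Corollary \ref{cor:metrics}]
Let $\Gamma$ be either group. For even $k$, view $\rho_k$ as taking values in permutations of $4k$ points, or in permutation matrices. By \eqref{eq:defect}, its defect tends to zero in each of the three metrics.

Suppose that $\rho_k$ is $\delta$-close to a homomorphism $\pi$. Then $\pi(\Gamma_m)$ lies in the closed ball of radius $\delta$ around the identity. For the rank metric this ball is Zariski closed. By Lemma \ref{lem:large}(2), it contains $\pi(\Gamma)$ in all three cases. Hence $d(a_k,1)\leq2\delta$. Since $a_k$ is an involution without fixed points, $d(a_k,1)$ equals $1$, $\sqrt2$ and $1/2$ in the three metrics. So $\delta\geq1/4$.
\end{proof}

\section{Further questions}\label{sec:questions}

A non-elementary action on a dendrite gives a non-zero second bounded cohomology class with coefficients in an infinite-dimensional unitary representation \cite{DM}. For a countable group this representation can be taken separable. Our construction is therefore not suited to merging Theorems \ref{thm:main} and \ref{thm:sep}, and we leave the following open.

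\begin{question}
Is a countable group Ulam stable if its second bounded cohomology vanishes for all unitary representations, including the infinite-dimensional ones?
\end{question}

The generators in Proposition \ref{prop:fg} encode infinitely many vertex types, and we have no control over their relations.

\begin{question}
Can the group in Theorem \ref{thm:main} be chosen finitely presented?
\end{question}

\end{document}
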